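\documentclass[11pt]{llncs}
\usepackage{amsmath}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}

\begin{document}

\title{Dynamic Generators of Embedded Graphs\\ without Case Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
We give a simpler proof of Eppstein's theorem on dynamic graphs embedded on a surface of changing genus $g$. Generators of the fundamental group and orientability are maintained in expected amortized time $O(\log n+\log g(\log\log g)^2)$ per update, and minimum and maximum spanning trees in amortized time $O(\log n+\log^4 g)$. One four-step procedure handles every insertion, deletion, contraction, expansion, and weight change. In the first bound, the generators come from a tree-cotree decomposition of a refinement of the embedding. For an explicit decomposition of the embedding itself, we prove only $O(\log n+\log^2 g)$.
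\end{abstract}

\section{Introduction}

In this paper we revisit a data structure of Eppstein~\cite{Epp} for graphs on surfaces, and show that most of its machinery can be removed.

The {\em fundamental group} of a surface consists of the closed curves through a base point, taken up to continuous deformation and multiplied by concatenation. If a graph is drawn on the surface so that all faces are disks, generators of this group can be read from a {\em tree-cotree decomposition}. This is a partition of the edges into a spanning tree $T$, a spanning tree $C$ of the dual graph, and a remainder $X$. Each edge of $X$ closes a loop in $T$, and these loops are the generators. On a sphere $X$ is empty, and on a torus it has two edges.

An update to the graph may add or remove a handle or a crosscap. Eppstein's algorithm therefore distinguishes three kinds of insertion, three kinds of deletion, their duals, and weight changes, and it prescribes edge exchanges for each. It finds these exchanges in contracted copies of $T$ and $C$, which are kept by dynamic trees together with Euler tour trees. Orientability requires additional parity labels.

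Our algorithm never examines the kind of an update. It rests on the fact that deleting a nearly spanning forest of the graph from the dual leaves the dual connected, with few independent cycles. Spanning trees of such graphs are cheap to maintain. So after an update we keep what we can of an old forest, use it to find the new cotree, and use the cotree to find the new tree.

\subsection{New Results}

Let $n$ be the number of edges and $g$ the genus at the time of an update. We give new proofs of the dynamic results announced in the abstract of~\cite{Epp}.

\begin{itemize}
\item We maintain minimum and maximum spanning trees, with the matching cotrees, in amortized time $O(\log n+\log^4 g)$ per update (Theorem~\ref{mst}).

\item We maintain a smallest possible set of generators, and test orientability, in expected amortized time $O(\log n+\log g(\log\log g)^2)$ per update (Theorems~\ref{gen} and~\ref{ori}). The bound in~\cite{Epp} has $(\log\log g)^3$ and also relies on a randomized subroutine. The gain comes only from a later version of that subroutine.
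\end{itemize}

In one respect we prove less than is stated in the body of~\cite{Epp}. Our generators come from a tree-cotree decomposition of a linear-size refinement of the embedding, whereas Theorem~3 of~\cite{Epp} concerns a decomposition of the embedding itself. For that object we obtain $O(\log n+\log^2 g)$ time if it is stored explicitly, and $O(\log n)$ time if it is accessed by queries. Section~\ref{orig}, which the other results do not need, proves these bounds and explains the difficulty.

\subsection{Related Work}

The use of a tree and a cotree in dynamic algorithms goes back to the planar algorithm of Eppstein et al.~\cite{EITTWY}. The facts in Section~\ref{trees} are known~\cite{Epp}, and we include their short proofs. As in~\cite{Epp}, we call on dynamic trees~\cite{ST} and on dynamic spanning forests of general graphs~\cite{HLT,HHKPT,Tho}. None of these subroutines knows about embeddings.

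Several other ingredients are borrowed. Reduction to degree three is standard~\cite{EITTWY,Fre}, and so is compressing tree paths when there are few non-tree edges~\cite{Epp,HK97,HLT}. Our version of the compression stores its pieces as in the {\em groves} of Cabello, Chambers, and Erickson~\cite{CCE}. It lets the compressed graph grow between periodic rebuilds, as is done with core graphs~\cite{MPY}. Orientability was characterized through bipartiteness by Lins~\cite{Lins}, and Ahn, Guha, and McGregor~\cite{AGM} tested bipartiteness by counting the components of a double cover. Our contribution is the uniform update procedure of Section~\ref{dyn}, together with its application to the barycentric subdivision.

\section{Maps and Their Updates}

A {\em map} $\M$ is a graph embedded on a closed surface so that every face is a disk. We allow loops, parallel edges, and disconnected surfaces, and we ignore isolated vertices. Each edge is identified with its counterpart in the dual map $\M^*$. If $\M$ has $v$ vertices, $n$ edges, $f$ faces, and $c$ components, its {\em Euler genus} is $g=2c-(v-n+f)$. For a connected surface this is the genus or twice the genus. Logarithms in time bounds are taken to be at least one.

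Let $\Delta$ be the barycentric subdivision of $\M$. Following~\cite{Epp}, we store $\M$ as its {\em gem}~\cite{Lins}, the cubic graph $\Gamma=\Delta^*$. An edge of $\Gamma$ has color $S_V$, $S_E$, or $S_C$ according to whether crossing it changes the vertex, edge, or face corner of a triangle of $\Delta$. The vertices, edges, and faces of $\M$ are the two-colored cycles of $\Gamma$. In particular, the edges are the $S_V$-$S_C$ cycles, which have length four. Every properly colored cubic graph with this last property is a gem.

An {\em update} is any change from one gem to another that removes and creates $O(1)$ $S_V$-$S_C$ cycles and $O(1)$ edges of color $S_E$. This includes all the insertions, deletions, contractions, and expansions of~\cite{Epp}. It also includes weight changes, since we may replace an edge by a fresh copy. An update changes $v$, $n$, $f$, $c$, and hence $g$, by $O(1)$. We start from the empty map.

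We store forests in {\em dynamic trees}~\cite{ST}. In logarithmic time these can link, cut, and reroot trees, and find a root, a nearest common ancestor, or a heaviest edge on a path.

To bound the degrees of a map $\A$, draw a small circle around each vertex and erase its interior. The ends of the edges become new vertices, and they divide the circle into arcs called {\em links}. Erase one link from each circle. The resulting map $\widehat\A$ has degree at most three, and contracting its links recovers $\A$. Its other edges, which we call {\em ordinary}, are the edges of $\A$. Its dual is $\A^*$ with an extra edge for each link.

\begin{lemma}\label{local}
Let $\A$ be $\M$, $\M^*$, or $\Delta$. After an update, $\widehat\A$ can be restored by $O(1)$ edge insertions and deletions, found in time $O(\log n)$.
\end{lemma}

\begin{proof}
The links, including the erased ones, form disjoint cycles and correspond to the corners of the faces of $\A$. The corners of $\M$ and $\M^*$ are the $S_E$ edges of $\Gamma$, and $\Delta$ has three corners for each vertex of $\Gamma$. So only $O(1)$ links and ordinary edges appear or disappear.

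Keep each path of links in a dynamic tree, and record its erased link at the root. Look up the erased links of the cycles that the update breaks, and cut the links that disappear. Then take in turn the new links and the surviving links that were looked up. Insert each one unless it would close a cycle, in which case it becomes the erased link of that cycle.
\end{proof}

\section{Trees and Cotrees}
\label{trees}

A {\em spanning forest} has one spanning tree in each component of a graph, and the {\em cycle rank} is the number of edges outside it. The {\em deficit} of a forest is the number of edges that must be added to make it spanning. A {\em tree-cotree decomposition} of $\A$ partitions the edges into a spanning forest $T$ of $\A$, a spanning forest $C$ of $\A^*$, and a set $X$. Root each tree of $T$. The {\em loop} of $e\in X$ runs in $T$ from the root to $e$, crosses $e$, and returns in $T$.

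\begin{lemma}\label{dual}
(a) Deleting a forest of $\A$ from $\A^*$ does not change the components of $\A^*$.
(b) If the weights are distinct, the minimum spanning forest of $\A$ is disjoint from the maximum spanning forest of $\A^*$.
\end{lemma}

\begin{proof}
The boundary of a face is a closed walk, so it crosses every cut an even number of times. Hence a cut in either of $\A$ and $\A^*$ has even degrees in the other, where it is a union of cycles. A forest of $\A$ therefore contains no nonempty cut of $\A^*$, which proves (a). An edge of the minimum spanning forest is lightest in some cut, and so it is lightest on some dual cycle. This proves (b).
\end{proof}

\begin{lemma}\label{rank}
(a) If $F$ is a forest of $\A$ with deficit $d$, then $\A^*-F$ has cycle rank $g+d$.
(b) Let $C$ be a spanning forest of $\A^*$, let $T$ be a spanning forest of $\A-C$, and let $X$ be the remaining edges. Then $(T,C,X)$ is a tree-cotree decomposition with $|X|=g$, and in each component its loops generate the fundamental group.
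\end{lemma}

\begin{proof}
By Lemma~\ref{dual}(a), $\A^*-F$ has $c$ components, so its cycle rank is $n-(v-c-d)-f+c=g+d$. The dual statements show that $T$ spans $\A$ and that $|X|=g$. In each component, the faces glued along $C$ form an open disk. Any closed curve through the root can be moved off one point of this disk, and then pushed out of the disk into the graph $\A-C$. There it is a product of the loops, or their inverses, of the edges of $X$ that it traverses.
\end{proof}

Fewer than $g$ loops cannot suffice, because the first homology of the surface modulo two has dimension $g$.

\section{Graphs with Few Cycles}

A {\em forest structure with time $\tau$} maintains a minimum spanning forest of a general graph under edge insertions and deletions. Starting from $N$ isolated vertices, it performs $O(N)$ operations in total time $O(N\tau(N))$. Each operation changes $O(1)$ edges of the forest, and an insertion changes none if the old forest is still a minimum spanning forest. We use two published structures.

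\begin{itemize}
\item For distinct weights, $\tau(N)=\log^4N$~\cite{HLT}. When using this structure we break ties by a fixed order.
\item For equal weights, where any spanning forest will do, $\tau(N)=\log N(\log\log N)^2$ in expectation~\cite{HHKPT}, improving on~\cite{Tho}. The forest is always correct, and the bound holds even if the operations depend on it.
\end{itemize}

Loops and parallel edges can be accommodated by subdividing each edge twice. The next lemma replaces $N$ by the cycle rank.

\begin{lemma}\label{few}
Let $H$ be an initially empty graph of degree at most three, currently with $O(n)$ edges and cycle rank $r$. Given a forest structure with polylogarithmic time $\tau$, we can maintain a minimum spanning forest of $H$ in amortized time $O(\log n+\tau(r))$ per edge insertion or deletion. Each operation changes $O(1)$ edges of the forest, and reports them.
\end{lemma}

\begin{proof}
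Some vertices of $H$ will be {\em marked}. Split each marked vertex into leaves, called {\em stubs}, one for each incident edge. This cuts $H$ into {\em pieces}. We keep the invariant that every piece is a tree with at most two stubs. The pieces are stored in dynamic trees, each with its stubs recorded at the root.

Form a graph $K$ on the marked vertices, with an edge for each piece that has two stubs. Label this edge by a heaviest edge on the path between the stubs, give it the weight of its label, and keep $K$ in the forest structure. The graph $H$ arises from $K$ by subdividing edges and adding trees that lie on no cycle. So deleting from $H$ the labels of the non-forest edges of $K$ leaves a spanning forest. This forest is minimum, because each deleted edge is heaviest on the cycle that it closes.

Marking a vertex $u$ preserves the invariant if its piece has at most one stub. If the piece has two stubs, root it at $u$ and first mark their nearest common ancestor. This separates the two stubs, and so preserves the invariant. Now either $u$ is marked or its piece has a single stub, and we can mark it. To insert or delete an edge, mark both its ends. The edge is then a piece by itself, and we insert it into or delete it from $K$. In all, this makes at most four marks, and takes $O(1)$ operations on dynamic trees and on $K$.

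To keep $K$ small we work in phases. A phase that begins with cycle rank $r$ lasts for $\lfloor r/2\rfloor+1$ operations. At its end we set aside the non-forest edges, rejoin the stubs, and discard $K$ and all marks. What remains is a forest, so the invariant holds. The next phase begins by marking the ends of the edges set aside and then reinserting those edges. This leaves the spanning forest as it was.

A phase makes $O(r+1)$ marks, so its total cost is $O((r+1)(\log n+\tau(r)))$. We charge this to the preceding phase. That phase had $\Theta(r+1)$ operations, and during it $r+1$ and the size of $H$ varied only by constant factors. The first phase costs $O(1)$.
\end{proof}

\section{Dynamic Trees, Cotrees, and Generators}
\label{dyn}

\subsection{The Update Procedure}

We work with a map $\A$ and a version $B$ of its dual that has degree at most three. For minimum spanning trees, $\A=\M$ and $B=\widehat{\M^*}$. For generators, $\A=\Delta$ and $B=\Gamma$, all of whose edges count as ordinary. Wherever weights are used, links are lighter than ordinary edges.

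We keep in dynamic trees a forest $F$ of $\widehat\A$ that contains every link. Its ordinary edges form a forest of $\A$ with the same deficit $d$. The following lemma carries $F$ across an update without searching for any replacement edge.

\begin{lemma}\label{repair}
After an update, $O(1)$ dynamic tree operations turn $F$ into a forest of the new $\widehat\A$ that contains every link. If the ordinary weights are distinct and $F$ was the minimum spanning forest, then the result is contained in the new minimum spanning forest.
\end{lemma}

\begin{proof}
Make the links that are about to disappear heavier than all other links, but still lighter than ordinary edges. Insert the new edges of $\widehat\A$ into $F$ one at a time, discarding a heaviest edge from any cycle that forms. Only then delete the edges that disappear.

The links of the new $\widehat\A$ are acyclic and lighter than everything else, so none is discarded. If $F$ was minimum, then just before the deletions it is a minimum spanning forest of the union of the old and new graphs. So no edge of $F$ has its ends joined by a path of lighter edges in that union, let alone in the new graph.
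\end{proof}

We also keep a subgraph $D$ of $B$ and a subgraph $P$ of $\widehat\A$, each in the structure of Lemma~\ref{few}. After applying Lemma~\ref{local}, we handle every update as follows.

\begin{enumerate}
\item Repair $F$ by Lemma~\ref{repair}.
\item Change $D$ into $B-F$. Let $C$ be the set of ordinary edges in its spanning forest.
\item Change $P$ into $\widehat\A-C$. Let $T$ be its spanning forest and $X$ its other edges.
\item Enlarge $F$, by a rule given below for each application.
\end{enumerate}

The forest of $D$ contains any links that $B$ has, so by Lemma~\ref{dual}(a), $C$ is a spanning forest of $\A^*$. It therefore also spans the dual of $\widehat\A$. By Lemma~\ref{rank}, $(T,C,X)$ is a tree-cotree decomposition of $\widehat\A$, and $D$ and $P$ have cycle ranks $g+d$ and $g$.

Step 1 increases $d$ by $O(1)$. If the previous step 4 added $k$ edges, then step 2 makes $O(k+1)$ changes to $D$ and hence to $C$, and step 3 makes $O(k+1)$ changes to $P$ and hence to $T$. In these two steps we delete before inserting, so that every intermediate graph is a subgraph of the old or the new one. Thus, as long as $d=O(g+1)$, steps 1--3 take amortized time
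\begin{equation}\label{cost}
O\bigl((k+1)(\log n+\tau(g))\bigr).
\end{equation}
Within this time we can also keep $T$ and $C$ in dynamic trees and $X$ in a list, which is how the generators are represented in~\cite{Epp}.

\subsection{Minimum Spanning Trees}

\begin{theorem}\label{mst}
Let $\M$ have distinct edge weights. In amortized time $O(\log n+\log^4g)$ per update, we can maintain the tree-cotree decomposition of $\M$ formed by its minimum spanning forest and the maximum spanning forest of $\M^*$.
\end{theorem}

\begin{proof}
Take $\A=\M$, negate the ordinary weights in $B$, and let step 4 set $F=T$. Suppose that $F$ is the minimum spanning forest of $\widehat\M$ before an update. After step 1 it lies in the new minimum spanning forest. By Lemma~\ref{dual}(b), $D$ then contains the maximum spanning forest of $\M^*$, so $C$ is that forest. By the same lemma, $P$ contains the minimum spanning forest of $\widehat\M$, so $T$ is that forest. Dropping the links from $T$ gives the required decomposition.

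Since $F\subseteq T$, step 4 adds $k=d=O(1)$ edges. We can find them because $F$ and $T$ each differ from the previous $T$ in $O(1)$ known edges. Now apply~(\ref{cost}).
\end{proof}

A second copy of the structure, with all weights negated, maintains the maximum spanning forest of $\M$.

\subsection{Generators}

The faster forest structure ignores weights, so it cannot be told to prefer links. This is why we turn to $\Delta$, whose dual is already cubic.

\begin{theorem}\label{gen}
In expected amortized time $O(\log n+\log g(\log\log g)^2)$ per update, we can maintain a tree-cotree decomposition of $\widehat\Delta$, and hence $g$ loops that generate the fundamental group of each component of the surface of $\M$.
\end{theorem}

\begin{proof}
Take $\A=\Delta$, and ignore weights in $D$ and $P$. We know $g$ and $d$ from the cycle ranks of these two graphs. Step 4 does nothing unless $d>g$. In that case it runs through the $g+d$ non-forest edges of $D$, and adds to $F$ each one that closes no cycle. These edges and $F$ together make up $\widehat\Delta-C$, which contains the spanning forest $T$. So such a pass reduces $d$ to zero.

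It follows that $d\le g+O(1)$ at all times. By~(\ref{cost}), a pass and the work it causes in the next update cost $O((g+1)(\log n+\tau(g)))$. Since $d$ has grown from zero to more than $g$, there have been $\Omega(g+1)$ updates since the previous pass. We charge the cost to the last $\lceil\varepsilon(g+1)\rceil$ of them. For a small constant $\varepsilon>0$, both $g+1$ and $n+1$ vary only by constant factors during these updates, because $n\ge g$.
\end{proof}

\subsection{Testing Orientability}

\begin{theorem}\label{ori}
In the time of Theorem~\ref{gen}, we can report after each update whether the surface is orientable.
\end{theorem}

\begin{proof}
Orient each triangle of $\Delta$ by listing its corners in the order vertex, edge, face. Adjacent triangles then disagree, so a consistent orientation must reverse exactly one triangle of every adjacent pair. Thus the surface is orientable if and only if $\Gamma$ is bipartite.

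Form $\Gamma'$ by replacing each vertex $x$ of $\Gamma$ by $x^+$ and $x^-$, and each edge $xy$ by edges $x^+y^-$ and $x^-y^+$ of the same color. Every two-colored cycle is even, and so lifts to two copies of itself. Hence $\Gamma'$ is the gem of a map with $2v$ vertices, $2n$ edges, $2f$ faces, and at most $2c$ components. Its Euler genus is at most $2g$, and an update to $\Gamma$ lifts to an update to $\Gamma'$.

A component of $\Gamma$ lifts to two components if it is bipartite, and to one otherwise. So we apply Theorem~\ref{gen} to both gems, count their components from the sizes of their spanning forests $C$, and test whether $\Gamma'$ has twice as many as $\Gamma$.
\end{proof}

\section{Decompositions of the Original Map}
\label{orig}

The forest $T$ in Theorem~\ref{gen} may omit links, so that method does not yield a decomposition of $\M$ itself. Theorem~3 of~\cite{Epp} asserts time $O(\log n+\log g(\log\log g)^3)$ for such a decomposition, by substituting a connectivity structure for the minimum spanning tree structure. However, contracting a non-tree edge amounts to forcing it into the tree, and the cited connectivity structures choose their own forests. We do not see how to force such an exchange within that bound. The same obstacle arises in~\cite{DGS,HK99}, where it is overcome by a binary search. We can prove the following.

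\begin{theorem}\label{self}
A tree-cotree decomposition of $\M$ can be maintained
\begin{itemize}
\item[(a)] explicitly, in expected amortized time $O(\log n+\log^2g)$ per update, or
\item[(b)] implicitly, in amortized time $O(\log n)$ per update or query.
\end{itemize}
In (b), a query asks which of $T$, $C$, and $X$ contains a given edge, or asks for the next edge of $X$. The answers between two updates agree with a single decomposition, which is stored explicitly once all of $X$ has been listed.
\end{theorem}

\begin{proof}
For (a), proceed as in Theorem~\ref{mst}, but with only two weights in $D$ and $P$. The light edges are the links in $D$ and the edges of $F$ in $P$. An edge whose weight changes is deleted and reinserted. Again $F\subseteq T$, so the analysis is the same.

A forest structure for two weights, with $\tau(N)=\log^2N$, follows from the method of Henzinger and King~\cite{HK99}. Keep the minimum spanning forest in dynamic trees, which handle insertions directly. Also keep unweighted spanning forests of the light edges and of all edges. When a tree edge $xy$ is deleted, take the first of these two forests that still connects $x$ to $y$, if there is one. Binary search along its path from $x$ to $y$ finds an edge across the cut, using $O(\log N)$ dynamic tree operations. This edge is a lightest replacement, since a light replacement would give a light path from $x$ to $y$.

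For (b), keep disjoint forests $T$ of $\M$ and $C$ of $\M^*$, and a list of the other edges. After an update, repair both forests by Lemma~\ref{repair}, and move any new ordinary edges to the list. To {\em settle} a listed edge, move it to $T$ if it closes no cycle there, and otherwise to $C$ if it closes no cycle there. If both fail, assign it to $X$ until the next update. Once all edges are settled, in any order, $T$ spans $\M-C$ and $C$ spans $\M^*-T$. By Lemma~\ref{dual}(a) they form a decomposition. We settle edges only as the queries require. Each settlement either answers a query or lowers the total deficit of $T$ and $C$, and an update raises that deficit by $O(1)$.
\end{proof}

\section{Conclusions}

We have maintained spanning trees, generators, and orientability by one procedure, which reduces all changes of topology to edge updates in two graphs of small cycle rank. Any faster forest structure for general graphs carries over directly. Is there a forest structure for two weights with time $\log N(\log\log N)^{O(1)}$? It would give a bound of the form in Theorem~\ref{gen} for explicit decompositions of the original map.

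\end{document}
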